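# Continuous-wave THz generation beyond one photon per pump photon in a dark-state medium, and its ultimate yield

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a chain of $\Lambda$-type cells separated by wave plates converts each optical photon into many continuous-wave THz photons. The stationary density matrix is found to all orders in the three fields, with one-photon detuning and lower-state dephasing, and the propagation is reduced to one first-order equation. Without dissipation, $M$ cells give $M-1/2$ THz photons per input photon. With dissipation, we obtain an explicit lower bound. We then prove, for arbitrary time-dependent fields, a limit on the THz emission per spontaneously scattered photon, and construct a chain that attains it asymptotically. The largest yield is $g_0/(6\sqrt{\kappa\Gamma})$ THz photons per input photon, where $g_0$ is the input Rabi frequency and $\kappa$, $\Gamma$ are the decay rates of the optical and THz coherences.

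OCIS codes: 190.2620, 190.4410, 270.1670, 020.1670

Mixing two lasers is a direct way to obtain narrow-band continuous-wave (c.w.) THz radiation. Its weakness is the small energy of the THz photon. The Manley–Rowe relations allow one such photon per pump photon, which at 1 THz is about 0.2% of the energy of visible light.

Korsunsky and Kosachiov [1] showed that this limit can be approached in a closed $\Lambda$ medium under electromagnetically induced transparency [2]. Their analytical solution is of first order in the THz field and neglects dephasing, and their magnesium example has a power efficiency of 0.21%. Related work gave the resonant response without dephasing to all orders and described microwave-driven optical conversion [3]. Pump depletion [4], pulsed THz generation [5] and optimal double-$\Lambda$ conversion [6] have also been treated. In these schemes a pump photon is converted at most once. In crystals, the limit is exceeded by reusing the Stokes wave [7–9], and we take this idea from those works. The cascade of Ravi and Kärtner [10] approaches full energy conversion without absorption and dispersion, and gives a computed efficiency of about 35% for pulses in cryogenic lithium niobate. Electrical recycling of the pump has been proposed too [11]. Here we construct a c.w. cascade in the dark-state medium, solve it with dissipation included, and determine the largest yield that this medium permits.

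The atoms have lower states $|1\rangle,|2\rangle$, split by $\hbar\omega_T$, and an upper state $|3\rangle$. As in Ref. [1], each optical wave drives only its own transition. We take this to be enforced by orthogonal polarizations. Each cell is just long enough to transfer all the light from the 1–3 wave to the 2–3 wave. A wave plate then exchanges the polarizations, so the Stokes wave becomes the pump of the next cell, while the THz wave travels on. The next Stokes wave is created by the THz field and therefore starts with the correct phase.

We consider two versions. In *identical* cells, the one-photon detuning of cell $m$ is $\Delta_m=-(m-1)\omega_T$. In *tuned* cells, the upper level is lowered by $\hbar\omega_T$ from each cell to the next, so that $\Delta_m=0$.

In the rotating frame the atoms obey

$$
\dot\rho=[A-iH_0,\rho]+\mathcal R\rho,\qquad
A=g_1|3\rangle\langle1|+g_2|2\rangle\langle3|+g_T|1\rangle\langle2|-\mathrm{H.c.}\tag{1}
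$$

Here $g_1,g_2,g_T$ are the Rabi frequencies, and the real diagonal matrix $H_0$ contains the detunings. The relaxation $\mathcal R$ transfers population from $|3\rangle$ to each lower state at the rate $\gamma$. It damps $\rho_{12}$ at the rate $\Gamma$, and $\rho_{13},\rho_{23}$ at the rate $\kappa\ge\gamma+\Gamma/4$. The last condition makes Eq. (1) a Lindblad equation.

We write $J_1=2\,\mathrm{Re}(g_1\rho_{13})$ for the pump absorption rate, $J_2=2\,\mathrm{Re}(g_2\rho_{32})$ for the Stokes emission rate, $J=2\,\mathrm{Re}(g_T\rho_{21})$ for the THz emission rate, and $S=2\gamma\rho_{33}$ for the spontaneous scattering rate. Then

$$
\dot\rho_{11}=J-J_1+\tfrac S2,\qquad \dot\rho_{22}=J_2-J+\tfrac S2,\qquad \dot\rho_{33}=J_1-J_2-S.\tag{2}
$$

The photon flux densities are defined by $|g_{1,2}|^2=\alpha n_{1,2}$ and $|g_T|^2=\alpha_Tn_T$. Equal decay rates and equal optical couplings are also assumed in the analytical part of Ref. [1]. For atomic density $N$, the reduced Maxwell equations are

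$$
\frac{dg_1}{dz}=-N\alpha\rho_{31},\qquad \frac{dg_2}{dz}=N\alpha\rho_{23},\qquad \frac{dg_T}{dz}=N\alpha_T\rho_{12}.\tag{3}
$$

Let $n=n_1+n_2$ and $g^2=\alpha n$, with input values $n_0$ and $g_0$. The yield $Y$ is the net emitted THz flux divided by $n_0$. In Ref. [1], $Y\le1$.

Let us first take monochromatic fields at two-photon resonance, with a common detuning $\Delta$ and no Doppler shift. We choose the three Rabi frequencies real and nonnegative, which is the condition $\cos\Phi=0$ of Ref. [1], and put $g_1=g\cos(\beta/2)$, $g_2=g\sin(\beta/2)$. The dark and bright states are

$$
|d\rangle=\sin\tfrac\beta2|1\rangle+\cos\tfrac\beta2|2\rangle,\qquad |b\rangle=\cos\tfrac\beta2|1\rangle-\sin\tfrac\beta2|2\rangle .
$$

In this basis $A=g|3\rangle\langle b|+g_T|b\rangle\langle d|-\mathrm{H.c.}$ Define $\rho_{d3}=q=q'+iq''$, $\rho_{b3}=p=p'+ip''$, $2\rho_{db}=U+iV$ and $W=\rho_{dd}-\rho_{bb}$. Then $\xi\equiv2\,\mathrm{Re}\,\rho_{12}=W\sin\beta+U\cos\beta$ and $J=g_T\xi$. The stationary equations read

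$$(\kappa+i\Delta)q=\tfrac g2(U+iV)-g_Tp,\tag{4a}$$

$$(\kappa+i\Delta)p=g_Tq+\tfrac g2(1-3\rho_{33}-W),\tag{4b}$$

$$\Omega\equiv2gq'=2g_TW-\Gamma\xi\cos\beta,\qquad 2gq''=-\Gamma V,\tag{4c}$$

$$S=2gp'=2g_TU+\Gamma\xi\sin\beta.\tag{4d}$$

Equations (4c) and (4d) give

$$2J=\Omega\sin\beta+S\cos\beta.\tag{5}$$

Eliminating $p''$ and $V$ from the imaginary parts of Eqs. (4a)–(4c), we find

$$
-\Delta q''=\Lambda\Big(q'-\frac{g_T}{\kappa}p'\Big),\qquad \Lambda=\frac{\Gamma\Delta^2}{g^2+\Gamma\kappa+\Gamma g_T^2/\kappa}.
$$

The real part of Eq. (4a) then becomes $g^2U=\kappa_e\Omega+g_T(1-\Lambda/\kappa)S$, with $\kappa_e=\kappa+\Lambda$. Substitution into Eq. (4d), together with Eq. (5), yields

$$
S=\varepsilon\Omega,\qquad
\varepsilon=\frac{\Gamma\sin^2\beta+4\kappa_eg_T^2/g^2}{2g_T\chi-\Gamma\sin\beta\cos\beta},\qquad
\chi=1-\frac{2g_T^2}{g^2}\Big(1-\frac\Lambda\kappa\Big).\tag{6}
$$

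The real part of Eq. (4b) fixes the normalization:

$$
\frac1\Omega=\frac{\chi}{2g_T}+\frac{\Gamma\cos\beta\,(\sin\beta+\varepsilon\cos\beta)}{4g_T^2}
+\varepsilon\Big[\frac3{2\gamma}+\frac{\kappa+\Delta^2/\kappa-\Lambda g_T^2/\kappa^2}{g^2}\Big].\tag{7}
$$

No expansion has been made. If $g_T>0$ and the denominator of $\varepsilon$ is positive, then $\Omega>0$. Indeed, Eq. (7) excludes $\Omega=0$, and $S$ cannot be negative.

The real parts of Eqs. (3) give $n\,d\beta/dz=N\Omega$, $dn/dz=-NS$ and $dn_T/dz=NJ$. By Eqs. (5) and (6), within each cell

$$
\frac{d\ln n}{d\beta}=-\varepsilon,\qquad 2n_T+n\cos\beta=\mathrm{const}.\tag{8}
$$

The first integral expresses $g_T$ through $n$ and $\beta$, so only one differential equation remains. It also shows that a cell in which $\beta$ runs from $0$ to $\pi$ emits a THz flux equal to the mean of its incoming and outgoing optical fluxes.

At $\Delta=0$ the density matrix is real, and the fields stay real by themselves. At $\Delta\ne0$, the phase of $g_1g_2g_T$ drifts at the rate $-NV[\Gamma/(n\sin\beta)+g_T/(2n_T)]$. For detuned cells we assume that a background wave-vector mismatch cancels this drift. The first term diverges at the cell faces. It stays finite if one enters with a weak Stokes seed and leaves slightly before $\beta=\pi$. Since $\varepsilon$ is regular there, this changes the yield arbitrarily little.

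We now feed the chain with two equal optical waves ($\beta=\pi/2$) and no THz wave. Define

$$g_{T0}=\sqrt{\alpha_Tn_0},\qquad u^2=n_T/n_0,\qquad \zeta=Ng_{T0}z/n_0 .$$

In the approximation of Ref. [1], with $\Gamma=0$ and to first order in $g_T$, we have $S=0$ and $\Omega=2g_T$ at any detuning. In cell $m$,

$$u^2=\nu\equiv m-1-\tfrac12\cos\beta,\qquad d\beta/d\zeta=2u .$$

The first cell is that of Ref. [1]. In each later cell, ending at $\zeta_m$, integration gives

$$
u=\frac1{k_m}\,\mathrm{dn}\Big(\frac{\zeta_m-\zeta}{k_m};k_m\Big),\qquad
k_m^{-2}=m-\tfrac12,\qquad \zeta_m-\zeta_{m-1}=k_m\mathbf K(k_m),\tag{9}
$$

where dn is the Jacobi function and $\mathbf K$ is the complete elliptic integral. Thus $Y=M-1/2$ for identical and tuned cells alike.

The cells become shorter as the THz wave grows, and the total length is asymptotically $\pi\sqrt M$. Because $|J|\le|g_T|$, any travelling-wave converter has $du/d\zeta\le1/2$ and needs $\zeta\ge2\sqrt Y$. A long chain is within a factor $\pi/2$ of this minimum.

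To include dissipation, we return to the exact Eqs. (6) and (8) and introduce

$$
\kappa_m=\kappa+\frac{2\Gamma\Delta_m^2}{g_0^2},\qquad
\mu=1-\frac{\Gamma}{2g_{T0}}-\frac{4Mg_{T0}^2}{g_0^2},
$$

$$
L=\frac1\mu\Big[\frac{2\Gamma\sqrt M}{g_{T0}}+\frac{2\pi g_{T0}}{g_0^2}\sum_{m=1}^M\kappa_m\sqrt m\Big].\tag{10}
$$

Suppose that $\mu>0$ and $L<1/2$. At the entrance, Eqs. (4) give $\xi>0$. Hence $g_T$ grows from zero and, by Eq. (8), $\beta$ moves above $\pi/2$.

The flux $n$ never increases, so summing the first integral over the cells gives $n\nu\le n_T\le mn_0$ in cell $m$. As long as $n\ge n_0/2$, it follows that

$$\kappa_e\le\kappa_m,\qquad \chi\ge1-4Mg_{T0}^2/g_0^2 .$$

In the first cell $\cos\beta\le0$, and in all later cells $g_T\ge g_{T0}/2$. The denominator of $\varepsilon$ is therefore at least $2\mu g_T$, and $\beta$ keeps increasing. Using $d\nu=\frac12\sin\beta\,d\beta$, we obtain

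$$
-\frac{dn}{n_0}\le\frac1\mu\Big[\frac{\Gamma\,d\nu}{g_{T0}\sqrt\nu}+\frac{2\kappa_mg_{T0}\sqrt m}{g_0^2}\,d\beta\Big].
$$

Integration gives $n\ge(1-L)n_0>n_0/2$, so the condition on $n$ is never violated. Every cell has a finite length, because $\Omega$ is continuous and positive beyond the entrance. At the exit, $n_T\ge n\nu$ becomes

$$
\boxed{\,Y\ge\big(M-\tfrac12\big)(1-L).\,}\tag{11}
$$

For illustration we borrow numbers from the magnesium examples of Ref. [1]. These are $g_0^2=10^5\gamma^2$ and $g_{T0}=0.023\gamma$ (their Fig. 4b), $\Gamma=10^{-4}\gamma$ (their Fig. 3), $\kappa\simeq\gamma$, $\omega_T=2.2\times10^5\gamma$, and $\omega_T/\omega_{31}=0.0021$, where $\omega_{31}$ is the pump frequency. Equations (10) and (11) give the following bounds.

| Arrangement | $L$ | Yield $Y$ | Power efficiency |
|---|---|---|---|
| One cell [1] | – | $\le1$ | $\le0.21\%$ |
| 10 identical cells | 0.143 | $>8$ | $>1.6\%$ |
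| 100 tuned cells | 0.089 | $>90$ | $>18\%$ |
| 250 tuned cells | 0.142 | $>214$ | $>44\%$ |

If $\alpha$ and $\kappa$ differ between tuned cells, the proof holds with their least favourable values. The terms that contain them contribute less than 0.004 to $L$ in these examples. The last entry exceeds the pulsed efficiency computed in Ref. [10], although it refers to a model medium rather than to a particular material.

Let us now determine how large the yield can be in any design. We allow arbitrary phases, detunings and time dependence of all three fields, and require only $g\le\hat g$ and $|g_T|\le\hat g_T$. Put

$$e=\rho_{33},\qquad D=\rho_{11}-\rho_{22},\qquad F=\tfrac12(J_1+J_2),$$

$$a^2=|\rho_{13}|^2+|\rho_{23}|^2,\qquad v=|\rho_{13}|^2-|\rho_{23}|^2 .$$

The detunings cancel from the equation for $v$, which by Eq. (1) is

$$
\dot v+2\kappa v=J_1(\rho_{11}-e)+J_2(\rho_{22}-e)-G+T .
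$$

Here $G=2\,\mathrm{Re}[\rho_{12}(g_2\rho_{31}+g_1\rho_{23})]$ and $T=4\,\mathrm{Re}(g_T\rho_{23}\rho_{31})$. Equations (2) give $J_1-J_2=\dot e+S$ and $\dot D=2(J-F)$. Hence

$$
J_1(\rho_{11}-e)+J_2(\rho_{22}-e)=F(1-2e)-eJ+\tfrac12SD+\tfrac12\tfrac{d}{dt}(eD).
$$

We take long-time averages, in which derivatives of bounded quantities vanish. In particular $\langle F\rangle=\langle J\rangle$, and so

$$
\langle J\rangle=\big\langle G+2eF+eJ-\tfrac12SD+2\kappa v-T\big\rangle.\tag{12}
$$

Coherent fields cannot change $\mathrm{Tr}\rho^2$, a fact familiar from the theory of laser cooling [12]. Averaging the derivative of this quantity gives

$$
\big\langle4\kappa a^2+4\Gamma|\rho_{12}|^2\big\rangle=\langle S\rangle-6\gamma\langle e^2\rangle.\tag{13}
$$

Every coherence must thus be paid for by spontaneous scattering.

Let $\hat Q=\hat g/(4\sqrt{\kappa\Gamma})$. The Cauchy–Schwarz inequality, followed by $2xy\le x^2+y^2$, gives

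$$
G\le2\hat g\,a|\rho_{12}|\le\hat Q\big(4\kappa a^2+4\Gamma|\rho_{12}|^2\big),
$$

$$
2eF\le2\hat g\,ea\le6\gamma\hat Qe^2+\frac{2\Gamma\hat Q}{3\gamma}\,4\kappa a^2 .
$$

The remaining terms of Eq. (12) satisfy

$$
eJ\le\frac{\hat g_TS}{2\gamma},\qquad -\tfrac12SD\le\tfrac12S,\qquad 2\kappa v-T\le2(\kappa+\hat g_T)a^2 .
$$

When Eq. (13) is inserted, the terms in $\langle e^2\rangle$ cancel. Using also $\langle4\kappa a^2\rangle\le\langle S\rangle$ and $\kappa\ge\gamma$, we arrive at

$$
\boxed{\,\langle J\rangle\le(C\hat Q+B)\langle S\rangle,\qquad C=1+\frac{2\Gamma}{3\gamma},\quad B=1+\frac{\hat g_T}{\gamma}.\,}\tag{14}
$$

This inequality does not contain the detunings, so it survives Doppler averaging. Each scattering event removes an optical photon. Therefore $Y\le C\hat Q+B$ in any geometry, including resonators and multi-line pumps, with $\hat g$ the peak Rabi frequency.

The bound can be sharpened for a chain of $M$ cells in which the total optical intensity at each point is constant in time. Between the cells we allow any passive optics that does not concentrate the light. The THz field may be tapped off or fed back at will, and any optical seeds are counted in $n_0$.

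Let $Q=g/(4\sqrt{\kappa\Gamma})$, with input value $Q_0$. Let $y$ be the yield accumulated up to a given point and $\sigma$ the fraction of the input scattered so far. Since $Q\le Q_0\sqrt{1-\sigma}$, integration of Eq. (14) gives

$$
y\le Y_+\big[1-(1-\sigma)^{3/2}\big]+B,\qquad Y_+=\tfrac23CQ_0 .\tag{15}
$$

We shall use this with a second constant, $Y_-=\frac23(1-\Gamma/2\kappa)Q_0$. Define $\phi_\pm(y)=(1-y/Y_\pm)^{2/3}$, continued by 1 for $y<0$ and by 0 for $y>Y_\pm$. The solution of $dw/dm=\phi_\pm(w)$ with $w(0)=0$ is

$$
w_\pm(m)=Y_\pm\Big[1-\Big(1-\frac{m}{3Y_\pm}\Big)^3\Big]\quad(m\le3Y_\pm),\tag{16}
$$

and $w_\pm=Y_\pm$ for larger $m$. As $\phi$ is nonincreasing,

$$\phi(w(m))\le w(m)-w(m-1)\le\phi(w(m-1))\le1 .$$

By Eq. (2), $\langle J\rangle\le\langle J_1\rangle$, so a cell emits no more photons than enter it. With Eq. (15), the yields $y_m$ after successive cells obey

$$y_m\le y_{m-1}+\phi_+(y_{m-1}-B).$$

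Induction now gives $y_m\le w_+(m)+B+1$. If $y_{m-1}-B\le w_+(m)$, this follows from $\phi_+\le1$. Otherwise the increment of $y$ is at most $w_+(m)-w_+(m-1)$.

To approach this bound, take tuned cells, with $\Gamma\le\kappa$, $Q_0\ge1$ and $\beta=0$ at the input. Maintain the THz amplitude, by lossless taps and feedback, at

$$
g_T=2\Gamma Q\sin\beta.\tag{17}
$$

This choice makes the two terms in the numerator of $\varepsilon$ equal. Equations (5) and (6) then give exactly

$$
\chi=1-\frac{\Gamma}{2\kappa}\sin^2\beta,\qquad
\varepsilon=\frac{2\sin\beta}{4Q\chi-\cos\beta},\qquad
\frac JS=Q\chi+\frac{\cos\beta}4 .\tag{18}
$$

The denominator of $\varepsilon$ is positive while $Q\ge1$. Integration of the last relation gives

$$y\ge Y_-\big[1-(1-\sigma)^{3/2}\big]-\tfrac14 .$$

By Eq. (8), each cell emits at least the optical flux that leaves it. Hence

$$y_m\ge y_{m-1}+\phi_-\big(y_m+\tfrac14\big).$$

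It follows by induction that $y_m\ge w_-(m)-5/4$. If $y_m+1/4\ge w_-(m-1)$, this is immediate. Otherwise the increment of $y$ is at least $w_-(m)-w_-(m-1)$. Should $Q$ fall to 1 before the last cell, we stop there, and the integrated inequality already gives $y>Y_--1$.

The profile (17) vanishes at the cell faces, which would make the cells infinitely long. We therefore replace $\sin\beta$ in Eq. (17) by $\max(\sin\beta,s_0)$. In the modified regions $\varepsilon\le2s_0$. The lengths become finite, and the yield changes arbitrarily little as $s_0\to0$.

Thus, for $\hat g_T\ge2\Gamma Q_0$, the largest yield of $M$ cells satisfies

$$
\boxed{\,w_-(M)-2\le Y_{\max}(M)\le w_+(M)+2+\hat g_T/\gamma .\,}\tag{19}
$$

The constants $Y_+$ and $Y_-$ agree to relative order $\Gamma/\gamma$. For $Q_0\gg1$, $\kappa\Gamma\ll\gamma^2$ and $\hat g_T\le g_0$, the additive terms are small compared with $Q_0$. The yield then saturates after about $2Q_0$ cells at

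$$
Y_{\max}\simeq\frac23Q_0=\frac{g_0}{6\sqrt{\kappa\Gamma}} .\tag{20}
$$

This limit is independent of the THz dipole moment and of the atomic density. A similar square-root balance between two loss channels is known in optimized adiabatic transfer [13].

Equations (14) and (18) also give the optimum of the original one-cell scheme. There the THz output equals the absorbed pump flux minus half the scattered flux. The photon efficiency is therefore at most $[1+1/(2CQ_0+2B)]^{-1}$, and the profile (17) reaches this value to leading order. In the regime just stated, the best one-cell photon efficiency is $1-2\sqrt{\kappa\Gamma}/g_0$, to leading order in the loss.

Identical cells can reach the same dependence on intensity and dephasing as Eq. (20). Use Eq. (17) with $Q$ replaced by $\bar Q=g/(4\sqrt{\bar\kappa\Gamma})$, where $\bar\kappa=\kappa+\Gamma\Delta_m^2/g^2\ge\kappa_e$. Equation (6) gives

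$$\varepsilon\le\frac{2\sin\beta}{4\bar Q(1-\Gamma/2\kappa)-1}.$$

While $n\ge n_0/2$, we also have $1/\bar Q\le\sqrt2/Q_0+8(m-1)\Gamma\omega_T/g_0^2$. Take $\Gamma\ll\kappa\ll\omega_T$ and $M\simeq g_0/(3\sqrt{\Gamma\omega_T})\gg1$. The resulting bound on $\ln(n_0/n)$ tends to $4/9$, which is less than $\ln2$. Hence $Y\ge M/2\simeq g_0/(6\sqrt{\Gamma\omega_T})$. We have not determined the optimal prefactor for identical cells.

The two versions make different practical demands. Identical cells require phase compensation, very good polarization selectivity and a long medium. By Eq. (7), detuning stretches the local length scale by about $1+\Gamma\Delta_m^2\sin^2\beta/(\kappa g^2)$. In our example this is $1+49(m-1)^2\sin^2\beta$, so only the first few cells are of moderate length. Tuned cells are compact: by Eq. (9), 100 of them are together about 12 times as long as the single cell of Fig. 4b of Ref. [1]. They require a way to shift the upper level, or to select different upper levels, at a fixed lower splitting. We have not identified a material that provides this over many steps.

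The model assumes plane waves and lossless optics. It omits THz wall losses, magnetic sublevels and population relaxation between the lower states. Doppler broadening is covered by the upper bounds but not by the constructions. The sharpness of Eqs. (19) and (20) also presumes the same optical constants in all cells, which is natural when $M\omega_T\ll\omega_{31}$. For a weak magnetic-dipole transition, the profile (17) would need a THz resonator, whereas Eq. (11) needs none.

To summarize, one THz photon per pump photon is not the limit of c.w. generation in a dark-state medium. Exchanging the optical polarizations between cells lets the same light be converted repeatedly, with the guaranteed yield (11). The cascade is limited by the spontaneous scattering needed to maintain the atomic coherence. Inequality (14) expresses this cost for arbitrary fields, and tuned cells attain the resulting limit (19), (20) asymptotically.
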